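\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
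\newcommand{\m}{\vartheta}
\newcommand{\bd}{\mathsf{d}}
\newcommand{\sgd}{\mathrm{sgd}}
\newcommand{\sde}{\mathrm{sde}}

\title[Sharp SPDE approximation of SGD]{Sharp rates for the approximation of stochastic gradient descent by conservative SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The distance between stochastic gradient descent for a shallow network and the conservative SPDE of Gess, Gvalani and Konarovskyi is determined up to constants. For width $M$ and learning rate $1/M$, the Wasserstein distance between the laws is of order $M^{-1}\log M$ on path space and of order $M^{-1}$ for the time marginals. The previous bound was $o(M^{-1/2})$. More generally, for learning rate $\alpha$ and batch size $P$ the rate on path space is $\alpha(1+P^{-1}\log(1/\alpha))$, uniformly in the width. A quantitative central limit theorem for stochastic gradient descent is also obtained, with optimal rate.

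The main tool is a Koml\'os--Major--Tusn\'ady theorem with error $O(\log n)$ for random vectors in Hilbert space with polynomially decaying coordinates and arbitrary covariance.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To leading order, the neurons of a wide shallow network trained by stochastic gradient descent (SGD) follow a deterministic transport equation \cite{CB,MMN,RV}. That equation keeps no trace of the sampling noise. Following a proposal in \cite{RV}, Gess, Gvalani and Konarovskyi \cite{GGK} restored the noise by passing to a conservative SPDE, and they proved that this SPDE is closer to SGD than the transport equation is. How much closer it is remained open. This paper gives the answer.

We first describe the setting. The inputs $\theta\in\Theta$ have law $\m$ and labels $f(\theta)$. A network with $M$ neurons $x_i\in\R^d$ outputs $\frac1M\sum_i\Phi(x_i,\theta)$. Put
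\begin{equation}\label{eq:net}
\Phi((a,w),\theta)=a\,\phi(w\cdot\theta),\qquad
h(x,y,\theta)=\big(f(\theta)-\Phi(y,\theta)\big)\nabla_x\Phi(x,\theta).
\end{equation}
Let $\theta_1,\theta_2,\dots$ be independent with law $\m$. For the square loss, SGD with learning rate $\alpha\in(0,\frac12]$ and batch size $P\in\N$ reads
\begin{equation}\label{eq:sgd}
x_i(k+1)=x_i(k)+\sigma\sum_{l=kP+1}^{(k+1)P}\frac1M\sum_{j=1}^M h(x_i(k),x_j(k),\theta_l),\qquad \sigma:=\frac\alpha P,
\end{equation}
with $x_i(0)=u_i$. Its empirical measure is $\nu_t=\frac1M\sum_i\delta_{x_i(\lfloor t/\alpha\rfloor)}$. Write $\bar h=\int h\,d\m$, $\tilde h=h-\bar h$ and
\[
V(x,\mu)=\langle\bar h(x,\cdot),\mu\rangle,\qquad G(x,\mu,\theta)=\langle\tilde h(x,\cdot,\theta),\mu\rangle,\qquad A=\int G\otimes G\,d\m .
\]
The stochastic mean-field equation of \cite{GGK} is
\begin{equation}\label{eq:spde}
\begin{split}
d\mu^\sigma_t={}&\frac\sigma2D^2:(A(\cdot,\mu_t^\sigma)\mu_t^\sigma)\,dt-\nabla\cdot(V(\cdot,\mu_t^\sigma)\mu_t^\sigma)\,dt\\
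&-\sqrt\sigma\int_\Theta\nabla\cdot(G(\cdot,\mu_t^\sigma,\theta)\mu_t^\sigma)\,W(d\theta,dt),
\end{split}
\end{equation}
where $W$ is a cylindrical Wiener process on $L_2(\Theta,\m)$. We always mean its superposition solution started from $\nu_0$, that is, $\mu^\sigma_t=\frac1M\sum_i\delta_{X_i(t)}$ with
\begin{equation}\label{eq:sde}
dX_i=V(X_i,\mu^\sigma_t)\,dt+\sqrt\sigma\int_\Theta G(X_i,\mu^\sigma_t,\theta)\,W(d\theta,dt),\qquad X_i(0)=u_i .
\end{equation}

Assume that $\phi\in C_b^\infty(\R)$, that $\Theta$ is compact, that $f$ is bounded, and that the $u_i$ are independent samples of a compactly supported law $\mu_0$. Let $\W_p$ and $\tilde\W_p$ be the Wasserstein distances between laws on $H^{-J}(\R^d)$ and on $H^{-J}(\R^d)$-valued paths with the uniform norm over $[0,T]$. For $\alpha=1/M$ and $P=1$, it is shown in \cite[Theorem~4.1]{GGK} that
\begin{equation}\label{eq:old}
\tilde\W_p(\nu,\mu^\sigma)=o(M^{-1/2})\qquad\text{for }p\in[1,2),\ J\ge\tfrac{3d}2+7 .
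\end{equation}
(The learning rate $\beta/M$ used there is covered by multiplying $h$ by $\beta$.) In \cite[Remark~4.2]{GGK} the authors observe that a central limit theorem for SGD with rate $M^{-1/2}$ would improve \eqref{eq:old} to $O(M^{-1})$, and they state the quantitative central limit theorem as an open problem.

We show that the rate $M^{-1}$ holds for the time marginals, and that on path space it fails by exactly one logarithm. The learning rate, the batch size and the width need not be related. Set
\[
r(\alpha,P)=\alpha+\sigma\log\frac1\alpha .
\]

\begin{theorem}[See Theorems~\ref{thm:upper} and~\ref{thm:lower}]\label{thm:main}
Let $p\in[1,\infty)$ and $J>\frac d2+1$. Uniformly in $\alpha$, $P$ and $M$,
\[
\tilde\W_p(\nu,\mu^\sigma)\lesssim r(\alpha,P),\qquad \sup_{t\le T}\W_p(\nu_t,\mu^\sigma_t)\lesssim\alpha .
\]
If neither the noise nor the drift vanishes along the mean-field limit, the reverse inequalities hold for small $\alpha$ and large $M$. In particular, for $\alpha=1/M$ and $P=1$ one then has
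\[
\tilde\W_p(\nu,\mu^\sigma)\asymp\frac{\log M}M,\qquad \sup_{t\le T}\W_p(\nu_t,\mu^\sigma_t)\asymp\frac1M .
\]
\end{theorem}

Thus the logarithm disappears precisely when the batch size is at least of order $\log(1/\alpha)$. The upper bound on path space comes from a stronger statement, which tracks every neuron.

\begin{theorem}[See Theorem~\ref{thm:upper}]
There is a single coupling of the data $(\theta_l)$ with $W$ such that, for every width $M$, all initial points in a fixed ball and every $p<\infty$,
\[
\Big\|1\wedge\sup_{t\le T}\max_{i\le M}|x_i(\lfloor t/\alpha\rfloor)-X_i(t)|\Big\|_{L^p(\Omega)}\lesssim r(\alpha,P).
\]
\end{theorem}

We next turn to the open problem of \cite{GGK}. Let $\mu^0$ solve \eqref{eq:spde} with $\sigma=0$ and initial datum $\mu_0$.

\begin{theorem}[See Theorem~\ref{thm:clt}]
Let $\alpha=1/M$, $P=1$, $p<\infty$ and $J\ge\frac{3d}2+3$. Then $\xi^M=\sqrt M(\nu-\mu^0)$ and its Gaussian limit $\xi$ satisfy
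\[
\tilde\W_p(\xi^M,\xi)\lesssim\frac{\log M}{\sqrt M},\qquad\sup_{t\le T}\W_p(\xi^M_t,\xi_t)\lesssim\frac1{\sqrt M}.
\]
The first rate is attained whenever the noise does not vanish.
\end{theorem}

The proofs linearize both dynamics around the same deterministic flow. What remains is to couple the partial sums of the random functions $\tilde h(\cdot,\cdot,\theta_l)$ with a Wiener process. These functions span an infinite-dimensional space in general, and we have no lower bounds on their covariance. The following result supplies the coupling.

\begin{theorem}[See Theorem~\ref{thm:kmt}]
Let $\xi_1,\dots,\xi_n$ be i.i.d.\ centered vectors in $\ell_2$ whose $j$-th coordinates are bounded by $j^{-\kappa}$, where $\kappa>3/2$. They can be coupled with i.i.d.\ centered Gaussian vectors $\gamma_i$ of the same covariance so that
\[
\e\exp\Big(c\max_{k\le n}\Big|\sum_{i\le k}(\xi_i-\gamma_i)\Big|\Big)\le(2n)^C,
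\]
where $c,C>0$ depend only on $\kappa$.
\end{theorem}

As in \cite[Theorem~4.1]{GGK}, the activation is smooth, the data are bounded and the time horizon is finite. We do not treat the ReLU activation, and we do not claim that the exponent $3/2$ is optimal.

\subsection{Overview of the literature}

Central limit theorems without a rate were proved for mean-field SGD in \cite{SS,DGMN}, and \eqref{eq:old} is deduced in \cite{GGK} from \cite{SS}. Stochastic modified equations \cite{LTE}, stochastic modified flows \cite{GKK} and the Gaussian schemes of \cite{OLY} approximate SGD to second order in the weak sense. Those estimates concern smooth test functions at a fixed time. They do not give Wasserstein bounds of the order obtained here. Couplings for finite-dimensional SGD are studied in \cite{FDD,KW}. The classical model for Theorem~\ref{thm:main} is the diffusion approximation of density dependent Markov chains by Kurtz \cite{Kurtz}, where the error $n^{-1}\log n$ comes from one-dimensional couplings, one for each type of jump.

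The logarithmic strong approximation of random walks is due to Koml\'os, Major and Tusn\'ady \cite{KMT}. For finite-dimensional extensions see \cite{Einmahl,Zaitsev}. In Hilbert space, G\"otze and Zaitsev \cite{GZ} obtained polynomial errors under moment assumptions. Recently Fang, Su, Wang and Wang \cite{FSWW} obtained the dimension-free error $n^{1/4}\log n$, which is nearly optimal under their fourth moment condition. For a single sum, Wasserstein bounds were developed in \cite{Zhai,EMZ,Bonis,FSWW}. Ruan \cite{Ruan} proved coordinatewise $L^2$ bounds of optimal order in the eigenbasis of the covariance, also in Hilbert space. Our argument needs exponential moments of the full norm, so we prove the single-sum estimate as well.

Several ingredients are borrowed. The dyadic scheme is that of \cite{KMT}, and splitting a sample by pairing its points is standard in discrepancy theory and thinning, see \cite{DM}. Replacing summands one at a time, with the Gaussians already inserted acting as a mollifier, is the strategy of \cite{Zhai}. Bounding a transport cost by the velocity of an interpolation is used in \cite{Bonis}. The lower bound adapts the usual Erd\H os--R\'enyi argument \cite{ER} for the optimality of \cite{KMT}. The Lagrangian description of \eqref{eq:spde} is taken from \cite{GGK}.

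\subsection{Outline of the paper}

Section~\ref{sec:kmt} proves the Gaussian approximation in Hilbert space. In Section~\ref{sec:lin} both dynamics are lifted to a Hilbert space and linearized, and their noises are coupled. The upper bounds, the lower bounds and the central limit theorem are proved in Section~\ref{sec:limit}.

\subsection{Basic notation}

We write $|\cdot|$ for the norm of a Hilbert space when the space is clear, $\|Y\|_p=(\e|Y|^p)^{1/p}$ and $v^{\otimes2}=vv^\top$. The closed ball of radius $R$ in $\R^d$ is $B_R$, and $\|\cdot\|_{J}$, $\|\cdot\|_{-J}$ are the norms of $H^J(\R^d)$, $H^{-J}(\R^d)$. Signs are uniform on $\{-1,1\}$. Constants $c,C>0$ may change from line to line. For $H^{-J}$-valued random variables and c\`adl\`ag processes, respectively,
\[
\W_p(Y,Y')=\inf\big\|\|Y-Y'\|_{-J}\big\|_p,\qquad
\tilde\W_p(Y,Y')=\inf\Big\|\sup_{t\le T}\|Y_t-Y'_t\|_{-J}\Big\|_p,
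\]
where the infima run over all couplings of the two laws.

Couplings are glued by means of regular conditional distributions, without further comment. In particular, a coupling of measurable functions of two random elements extends to a coupling of the elements themselves. All spaces involved are standard Borel.

\section{Strong Gaussian approximation in Hilbert space}\label{sec:kmt}

Fix $\kappa>3/2$ and let $Q=\{x\in\ell_2:|x_j|\le j^{-\kappa}\text{ for all }j\}$. In this section all constants depend only on $\kappa$.

\begin{theorem}\label{thm:kmt}
Let $\xi_1,\dots,\xi_n$ be independent centered random vectors with values in $Q$.
\begin{enumerate}[(i)]
\item The sum $S=\sum_i\xi_i$ can be coupled with $\gamma\sim\cN(0,\Cov S)$ so that $\e e^{c|S-\gamma|}\le C$.
\item If the $\xi_i$ are identically distributed, they can be coupled with independent vectors $\gamma_i\sim\cN(0,\Cov\xi_1)$ so that
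\[
\e\exp\Big(c\max_{k\le n}\Big|\sum_{i\le k}(\xi_i-\gamma_i)\Big|\Big)\le(2n)^C .
\]
\end{enumerate}
\end{theorem}

We first treat Rademacher sums, then random covariance matrices, and finally combine the two by repeated halving. The first two steps take place in $\R^D$, viewed as the first $D$ coordinates of $\ell_2$. No constant depends on $D$.

\subsection{Rademacher sums}

\begin{proposition}\label{pro:rad}
Let $v_1,\dots,v_n\in Q\cap\R^D$. There is a coupling of independent signs $\eps_i$ with independent standard normal variables $g_i$ such that
\[
\Big\|\sum_i(\eps_i-g_i)v_i\Big\|_p\le Cp\qquad\text{for all }p\ge2 .
\]
\end{proposition}

Put $\delta=\frac14(\kappa-\frac32)$, $s_j=j^{-1/2-\delta}$ and $|w|_*=\sum_j|w_j|/s_j$. Then $\sum_js_j^2<\infty$. Since $j^{-\kappa}/s_j=j^{-1-3\delta}$, the norm $|\cdot|_*$ is bounded on $Q$. We begin by choosing the order in which the signs will be replaced. In this subsection $k$ runs over $\{1,2,4,\dots\}$.

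\begin{lemma}\label{lem:order}
The vectors can be ordered so that for every $i$ there are $a_k\in\R^D$, equal to $v_i$ for all large $k$, with the following properties.
\begin{enumerate}[(a)]
\item $|v_i-a_k|\le Ck^{1/2-\kappa+\delta}$ and $|a_k|_*\le C$.
\item If $i\ge Ck^{1+\delta}$, then $a_k=\sum_{l<i}c_lv_l$ with $\sum_lc_l^2\le Ck^{1+\delta}/i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose the vectors from last to first. Suppose that $i$ vectors remain, and let $\mathsf V$ be the $D\times i$ matrix with these columns. Let $H^k$ be the orthogonal projection of $\R^i$ onto the span of the first $k\wedge D$ rows of $\mathsf V$. Let $w^k_l$ be the $l$-th column of $\mathsf V(I-H^k)$.

The $j$-th row of $\mathsf V(I-H^k)$ vanishes for $j\le k$, and its Euclidean norm is always at most $\sqrt i\,j^{-\kappa}$. Hence
\[
\frac1i\sum_lH^k_{ll}\le\frac ki,\qquad\frac1i\sum_l|w^k_l|\le Ck^{1/2-\kappa},\qquad\frac1i\sum_l|w^k_l|_*\le Ck^{-3\delta}.
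\]
The average over $l$ of
\[
\sum_k\Big(ik^{-1-\delta}H^k_{ll}+k^{\kappa-1/2-\delta}|w^k_l|+|w^k_l|_*\Big)
\]
is therefore at most a constant $C_1$. Choose a column for which this sum is at most $C_1$, and give it the label $i$.

If $i<2C_1k^{1+\delta}$, set $a_k=v_i$. Otherwise $H^k_{ii}\le C_1k^{1+\delta}/i\le\frac12$. As $v_i=\sum_{l\le i}H^k_{li}v_l+w_i^k$, we may set
\[
a_k=\sum_{l<i}\frac{H^k_{li}}{1-H^k_{ii}}\,v_l=v_i-\frac{w^k_i}{1-H^k_{ii}} .
\]
The second expression gives (a). The first gives (b), because $\sum_l(H^k_{li})^2=H^k_{ii}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:rad}]
Order the vectors as in Lemma~\ref{lem:order}.

\emph{Step 1: smoothing.} Let $\zeta\in\R^D$ have independent coordinates such that $\zeta_j/s_j$ has density $1/(\pi\cosh x)$. Then $\|\zeta\|_p^2\le\sum_j\|\zeta_j\|_p^2\le Cp^2$. Every derivative of $\log\cosh$ of positive order is bounded. Hence the density $q$ of $\zeta$ satisfies
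\begin{equation}\label{eq:loglip}
q(x+w)\le e^{|w|_*}q(x),\qquad|\partial_{w_1}\cdots\partial_{w_l}q|\le C|w_1|_*\cdots|w_l|_*\,q\quad(l\le4).
\end{equation}
These inequalities are preserved under convolution with a probability measure.

\emph{Step 2: replacing one sign.} For the moment take $\zeta$, the signs and the normal variables to be independent. Fix $i$, write $v=v_i$, and for $s\in[0,1]$ let $q_s$ be the density of
\[
Y=\zeta+\sum_{l<i}g_lv_l+\sqrt{1-s^2}\,g_iv+\sum_{l>i}\eps_lv_l .
\]
Let $\rho_s(x)=\frac12(q_s(x+sv)+q_s(x-sv))$ be the density of $Y+s\eps_iv$. Using $\partial_sq_s=-s\partial_v^2q_s$ and then the error formula of the trapezoidal rule, we get
\begin{align*}
\partial_s\rho_s(x)&=\frac12\int_{-s}^s\partial_v^2q_s(x+yv)\,dy-\frac s2\big(\partial_v^2q_s(x+sv)+\partial_v^2q_s(x-sv)\big)\\
&=-\frac14\int_{-s}^s(s^2-y^2)\,\partial_v^4q_s(x+yv)\,dy .
\end{align*}
Put $a_{1/2}=0$, $b_k=a_k-a_{k/2}$ and $a_{k,\lambda}=a_{k/2}+\lambda b_k$. Only finitely many $b_k$ are nonzero, and $|b_k|\le Ck^{1/2-\kappa+\delta}$. Telescoping gives
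\[
\partial_v^4=4\sum_k\int_0^1\partial_{b_k}\partial^3_{a_{k,\lambda}}\,d\lambda .
\]
Therefore $\partial_s\rho_s+\nabla\cdot(\rho_su_s)=0$, where
\[
u_s(x)=\sum_kb_k\int_0^1\int_{-s}^s(s^2-y^2)\,\frac{\partial^3_{a_{k,\lambda}}q_s(x+yv)}{\rho_s(x)}\,dy\,d\lambda .
\]
By \eqref{eq:loglip}, the field $u_s$ is bounded and Lipschitz in $x$, uniformly in $s$. Its flow thus transports $\rho_0$ to $\rho_s$ for every $s$, see \cite[Proposition~8.1.8]{AGS}. This gives a coupling of $\rho_0$ and $\rho_1$ which does not depend on $p$, and whose displacement has $L^p$ norm at most $\int_0^1\|u_s\|_{L^p(\rho_s)}ds$.

\emph{Step 3: the velocity.} We claim that for $a=a_{k,\lambda}$,
\begin{equation}\label{eq:score}
\big\|\partial_a^3q_s/q_s\big\|_{L^p(q_s)}\le C\min\big\{1,(pk^{1+\delta}/i)^{3/2}\big\}.
\end{equation}
The bound by $C$ follows from \eqref{eq:loglip} and Lemma~\ref{lem:order}(a). For the other bound we may assume $i\ge Ck^{1+\delta}$. Then $a=\sum_{l<i}c_lv_l$ with $|c|^2\le Ck^{1+\delta}/i$. Gaussian integration by parts in $(g_l)_{l<i}$ gives
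\[
\frac{\partial_a^3q_s}{q_s}(Y)=-|c|^3\,\e\big[Z^3-3Z\,\big|\,Y\big],\qquad Z=\frac1{|c|}\sum_{l<i}c_lg_l\sim\cN(0,1),
\]
with the right-hand side read as zero if $c=0$. Since $\|Z^3-3Z\|_p\le Cp^{3/2}$, the claim follows.

For $|y|\le1$, the ratio $\rho_s(x)/q_s(x+yv)$ lies between $e^{-2|v|_*}$ and $e^{2|v|_*}$. Minkowski's inequality and \eqref{eq:score} thus yield
\[
\|u_s\|_{L^p(\rho_s)}\le C\sum_kk^{1/2-\kappa+\delta}\min\big\{1,(pk^{1+\delta}/i)^{3/2}\big\}.
\]

\emph{Step 4: summation.} The density $\rho_0$ of step $i$ equals the density $\rho_1$ of step $i+1$. Gluing the $n$ couplings, we couple $\zeta+\sum_i\eps_iv_i$ with $\zeta'+\sum_ig_iv_i$, where $\zeta'$ has the law of $\zeta$. The $L^p$ norm of the difference is at most
\[
C\sum_kk^{1/2-\kappa+\delta}\sum_{i\ge1}\min\big\{1,(pk^{1+\delta}/i)^{3/2}\big\}\le Cp\sum_kk^{-2\delta}\le Cp .
\]
Removing $\zeta$ and $\zeta'$ costs another $Cp$.
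\end{proof}

\subsection{Random covariance matrices}

For positive semidefinite matrices $K,K'$, let $\bd(K,K')$ be the $2$-Wasserstein distance between $\cN(0,K)$ and $\cN(0,K')$. It is attained by a jointly Gaussian coupling. Scaling and adding independent couplings show that
\begin{equation}\label{eq:bures}
\begin{gathered}
\bd^2(tK,tK')=t\,\bd^2(K,K'),\\
\bd^2(K_1+K_2,K_1'+K_2')\le\bd^2(K_1,K_1')+\bd^2(K_2,K_2').
\end{gathered}
\end{equation}
In particular, $\bd^2$ is jointly convex. We shall also use the standard inequality
\begin{equation}\label{eq:subg}
\e\exp\big(|Y|^2/(4\e|Y|^2)\big)\le\sqrt2,
\end{equation}
valid for centered Gaussian vectors and for Rademacher sums in a Euclidean space. The Gaussian case follows from Jensen's inequality in an eigenbasis. The Rademacher case reduces to it through $e^{t|Y|^2}=\e_ge^{\sqrt{2t}\,g\cdot Y}$ and $\cosh x\le e^{x^2/2}$.

\begin{lemma}\label{lem:cov}
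Let $Y_1,\dots,Y_n$ be independent random vectors in $2Q\cap\R^D$, not necessarily centered, and let $\Pi=\sum_iY_i^{\otimes2}$. Then $\e\exp(c\,\bd^2(\Pi,\e\Pi))\le C$.
\end{lemma}

\begin{proof}
Let $\Pi'=\sum_i(Y_i')^{\otimes2}$ be an independent copy and $K=\frac12(\Pi+\Pi')$. By convexity, it suffices to bound an exponential moment of $\bd^2(\Pi,\Pi')$. By the triangle inequality and symmetry, it then suffices to do so for $\bd^2(\Pi,K)$. Exchanging $Y_i$ and $Y_i'$ at random shows that $(\Pi,K)$ has the law of $(K+E,K)$, where
\[
E=\frac12\sum_i\eps_i\big(Y_i^{\otimes2}-(Y_i')^{\otimes2}\big).
\]
Condition on all $Y_i,Y_i'$ and work in their span, on which $K$ is invertible. The matrix $L=\int_0^\infty e^{-sK}Ee^{-sK}ds$ solves $LK+KL=E$. Define a Euclidean norm on symmetric matrices by
\[
|E|_K^2=\int_0^\infty\|e^{-sK/2}Ee^{-sK/2}\|_{\mathrm{HS}}^2\,ds=\tr(LE)=2\tr(LKL).
\]
We have $(I+L)K(I+L)=K+E+LKL$. This matrix is within $\bd$-distance $\tr(LKL)^{1/2}$ of $K$, by the coupling $x\mapsto(I+L)x$. It is within the same distance of $K+E$, by \eqref{eq:bures}. Hence $\bd^2(K+E,K)\le2|E|_K^2$.

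Let $e_j$ be the coordinate vectors of $\R^D$. For $y\in2Q$, the Cauchy--Schwarz inequality and $\sum_jj^{-\kappa}<\infty$ give
\[
|y^{\otimes2}|_K^2=\int_0^\infty\langle y,e^{-sK}y\rangle^2ds\le C\sum_jj^{-\kappa}\int_0^\infty\langle e_j,e^{-sK}y\rangle^2ds .
\]
Sum this over the $2n$ vectors $Y_i,Y_i'$, whose tensor squares add up to $2K$. Since $\int_0^\infty2Ke^{-2sK}ds$ is an orthogonal projection, the total is at most $C$. So $E$ is a Rademacher sum with $\e_\eps|E|_K^2\le C$, and \eqref{eq:subg} completes the proof.
\end{proof}

\begin{lemma}\label{lem:step}
Let $v_1,\dots,v_n\in2Q\cap\R^D$ and $\Pi=\sum_iv_i^{\otimes2}$, and let $K$ be any covariance matrix. There is a coupling of independent signs $\eps_i$ with $\gamma\sim\cN(0,K)$ such that
\[
\e\exp\Big(t\Big|\sum_i\eps_iv_i-\gamma\Big|\Big)\le C\exp\big(2t^2\bd^2(\Pi,K)\big)\qquad\text{for all }0<t\le c .
\]
\end{lemma}

\begin{proof}
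Proposition~\ref{pro:rad} couples the sum with $\gamma'\sim\cN(0,\Pi)$, and the difference has a bounded exponential moment. Couple $\gamma'$ with $\gamma$ in an optimal, jointly Gaussian way. By \eqref{eq:subg}, $\e e^{2t|\gamma'-\gamma|}\le\sqrt2\,e^{4t^2\bd^2(\Pi,K)}$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The halving construction}

\begin{proof}[Proof of Theorem~\ref{thm:kmt}]
We may assume that the $\xi_i$ take finitely many values in some $\R^D$. Indeed, coordinate projections of conditional expectations with respect to finite $\sigma$-fields are centered, take values in $Q$, and approximate $\xi_i$ in $L^2$. The associated Gaussian laws converge too, so the couplings are tight. Both bounds pass to a weak limit by lower semicontinuity. After this reduction, every conditional coupling below is chosen from a finite list, and no measurability question arises.

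To \emph{halve} a tuple $(y_1,\dots,y_{2m})$ means the following. Take independent signs $\eps_1,\dots,\eps_m$, exchange $y_l$ and $y_{l+m}$ whenever $\eps_l=-1$, and cut the result into its left and right halves. The sum of the left half minus the sum of the right half is then
\begin{equation}\label{eq:half}
\sum_{l\le m}\eps_l(y_l-y_{l+m}).
\end{equation}
If the tuple is i.i.d.\ and independent of the signs, the two halves are independent i.i.d.\ tuples.

\emph{Proof of (i).} Put $\Sigma=\Cov S$. For each $i$ take a tuple of $2^N$ copies of $\xi_i$, all independent. For $j=N,\dots,1$, halve all $n$ tuples and keep the left halves. Let $S_j$ be $2^{-j}$ times the sum of all entries when the tuples have length $2^j$. Then $S_0$ has the law of $S$.

Given the past, $2^j(S_{j-1}-S_j)$ is a Rademacher sum. Its conditional covariance $\Pi_j$ is a sum of tensor squares of independent vectors in $2Q$, and $\e\Pi_j=2^j\Sigma$. We generate the signs of this step together with $\gamma^j\sim\cN(0,2^j\Sigma)$ by Lemma~\ref{lem:step}, conditionally on the past. The conditional law of the signs does not depend on the past, and neither does that of $\gamma^j$. In particular, the $\gamma^j$ are independent.

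By Lemmas~\ref{lem:cov} and~\ref{lem:step}, the error $\Delta_j=2^j(S_{j-1}-S_j)-\gamma^j$ satisfies $\e e^{c|\Delta_j|}\le C$. By convexity,
\[
S_0-S_N-\sum_{j=1}^N2^{-j}\gamma^j=\sum_{j=1}^N2^{-j}\Delta_j
\]
obeys the same bound. The Gaussian sum on the left has covariance $(1-2^{-N})\Sigma$, and $S_N\to0$ in $L^2$. Letting $N\to\infty$ along a subsequence proves (i).

\emph{Proof of (ii).} We may assume $n=2^N$. Put $\Sigma=\Cov\xi_1$. Place an i.i.d.\ $n$-tuple on the interval $\{1,\dots,n\}$, and use (i) to couple its sum with $\gamma_*\sim\cN(0,n\Sigma)$. Call the error $\Delta_*$.

For $j=N,\dots,1$, let $\cF_j$ be generated by everything constructed so far. Halve the tuple on each dyadic interval $I$ of length $2^j$, and pass the halves to the two children of $I$. Conditionally on $\cF_j$, and independently for different $I$, use Lemma~\ref{lem:step} to generate the signs together with $\gamma_I\sim\cN(0,2^j\Sigma)$. Let $\Delta_I$ be the difference between \eqref{eq:half} and $\gamma_I$.

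All the signs are independent of each other and of the initial tuple. Hence the final entries $\xi_1,\dots,\xi_n$ are i.i.d. The vectors $\gamma_*$ and $\gamma_I$ are independent. They are therefore the total sum and the left-minus-right differences of an i.i.d.\ $\cN(0,\Sigma)$ sequence $\gamma_1,\dots,\gamma_n$. Expanding the indicator of $\{1,\dots,k\}$ in the Haar basis gives
\begin{equation}\label{eq:haar}
\Big|\sum_{i\le k}(\xi_i-\gamma_i)\Big|\le|\Delta_*|+\sum_{j=1}^N|\Delta_{I_j}|,
\end{equation}
where $I_j$ is the dyadic interval of length $2^j$ containing $k$.

Fix $k$. Let $y^j$ be the tuple on $I_j$, and let $\hat y^{j-1}$ be the tuple on the sibling of $I_{j-1}$. The conditional covariance of \eqref{eq:half} on $I_j$ is the $\cF_j$-measurable matrix
\[
\Pi_j=\sum_l(y^{j-1}_l-\hat y^{j-1}_l)^{\otimes2}.
\]
We claim that
\begin{equation}\label{eq:path}
\e\exp\Big(c\sum_{j=1}^N\bd^2(\Pi_j,2^j\Sigma)\Big)\le C^{N+1}.
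\end{equation}
To see this, put $\Lambda_j=\sum_l(y^j_l)^{\otimes2}$ and
\[
\beta_j=\bd(\Lambda_j,2^j\Sigma),\qquad e_{j-1}=\bd(\Lambda_{j-1},\tfrac12\Lambda_j),\qquad e_j'=\bd(\Pi_j,\Lambda_{j-1}+2^{j-1}\Sigma),
\]
together with $e_N=\beta_N$. By \eqref{eq:bures} and the triangle inequality,
\[
\beta_{j-1}\le2^{-1/2}\beta_j+e_{j-1},\qquad\bd(\Pi_j,2^j\Sigma)\le e_j'+\beta_{j-1}.
\]
The sum in \eqref{eq:path} is therefore at most $C\sum_je_j^2+C\sum_j(e_j')^2$. We bound these two sums by conditioning in opposite directions along the path.

Given $\cF_j$, the entries of $y^{j-1}$ are independent and $\Lambda_{j-1}$ has mean $\frac12\Lambda_j$. Lemma~\ref{lem:cov} gives $\e[\exp(ce_{j-1}^2)\,|\,\cF_j]\le C$, and also $\e\exp(ce_N^2)\le C$. Hence $\e\exp(c\sum_je_j^2)\le C^{N+1}$.

Next, let $\cG_j$ be generated by $y^j$ and the signs used on $I_1,\dots,I_j$. These $\sigma$-fields increase with $j$, and $e_j'$ is $\cG_j$-measurable. The tuple $\hat y^{j-1}$ is i.i.d., centered and independent of $\cG_{j-1}$. Thus, given $\cG_{j-1}$, the matrix $\Pi_j$ is of the form covered by Lemma~\ref{lem:cov}, with mean $\Lambda_{j-1}+2^{j-1}\Sigma$. Hence $\e\exp(c\sum_j(e_j')^2)\le C^N$. The Cauchy--Schwarz inequality now gives \eqref{eq:path}.

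Finally, Lemma~\ref{lem:step} and successive conditioning on the $\cF_j$ show that for small $t$,
\[
\e\exp\sum_{j=1}^N\Big(t|\Delta_{I_j}|-2t^2\bd^2(\Pi_j,2^j\Sigma)\Big)\le C^N .
\]
By H\"older's inequality, \eqref{eq:path} and the bound on $\Delta_*$, the right-hand side of \eqref{eq:haar} has an exponential moment bounded by $C^{N+1}$. Summing over the $n$ values of $k$ proves (ii).
\end{proof}

\section{Lagrangian dynamics and their linearization}\label{sec:lin}

From now on $\Theta$ is a Borel subset of a Euclidean space, and $h:\R^d\times\R^d\times\Theta\to\R^d$ is any measurable kernel with the following properties.

\begin{assumption}\label{ass}
\leavevmode
\begin{enumerate}[(i)]
\item The kernel is smooth in $(x,y)$. It is bounded on $B_R\times B_R\times\Theta$ for every $R$, and so is each of its derivatives in $(x,y)$.
\item For all $R,T>0$ there is $R'\ge R$ such that, for every probability measure $\rho$ on $B_R$, the equation
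\[
\dot X_t(u)=V(X_t(u),\rho\circ X_t^{-1}),\qquad X_0(u)=u\in B_R,
\]
has a solution on $[0,T]$ with values in $B_{R'}$.
\item The system \eqref{eq:sde} does not explode.
\end{enumerate}
\end{assumption}

\begin{remark}\label{rem:net}
The kernel \eqref{eq:net} satisfies Assumption~\ref{ass} if $\phi\in C_b^\infty(\R)$, $\Theta$ is compact and $f$ is bounded. Indeed, for $x=(a,w)$ and $y=(a',w')$, the $a$-component of $h$ is bounded by $C(1+|a'|)$ and the $w$-component by $C|a|(1+|a'|)$. The equations for the outer weights thus have linear growth, uniformly in the inner weights. Once the outer weights are bounded, so are the coefficients of the inner weights. This gives (ii) and (iii). No global Lipschitz condition is needed.
\end{remark}

Fix $R$ and $T$, and let all initial points lie in $B_R$. Constants may depend on $h,\m,R,T,p$ and the Sobolev indices. They never depend on $\alpha$, $P$, $M$ or the initial points.

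\subsection{Lifting to a Hilbert space}

Choose an open cube containing $B_{R'+2}$, and let $\T$ be the torus obtained from it. Multiply $h$ by a smooth cutoff in $(x,y)$ that equals one on $B_{R'+1}\times B_{R'+1}$ and is supported in the product of the two cubes. Extend the result periodically and call it $h^\circ$. Define $\bar h^\circ$ and $\tilde h^\circ$ accordingly. Let $\chi$ be smooth, compactly supported in the cube, and equal to one near $B_R$.

For an integer $m>d/2$ let $\cH_m=H^m(\T;\R^d)\times H^{-m}(\T)$. For $z=(Y,\rho)\in\cH_m$ write $X=\mathrm{id}+Y$. Given a periodic kernel $\psi$ and a test function $\varphi$ on $\R^d$, set
\[
F_\psi(z)=\Big(u\mapsto\big\langle\psi(X(u),X(\cdot)),\rho\big\rangle,\ 0\Big),\qquad
\langle\varphi,\Xi(z)\rangle=\langle\chi\cdot(\varphi\circ X),\rho\rangle .
\]
If $\rho$ is a probability measure on $B_R$, then $\Xi(z)=\rho\circ X^{-1}$.

\begin{lemma}\label{lem:smooth}
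There is $s=s(m,d)$ such that $F_\psi:\cH_m\to\cH_m$ is of class $C^2$ for all $\psi\in H^s(\T\times\T;\R^d)$. On bounded sets, $F_\psi$ and its first two derivatives are bounded by $C\|\psi\|_{H^s}$. If $J>m+2+\frac d2$, then $\Xi:\cH_m\to H^{-J}(\R^d)$ is of class $C^2$, with derivatives bounded on bounded sets.
\end{lemma}

\begin{proof}
The space $H^m(\T)$ is a Banach algebra, so $Y\mapsto e^{ik\cdot Y}$ is smooth for every $k\in\R^d$. We use the Moser estimates \cite[Chapter~13, Section~3]{Taylor}
\begin{gather*}
\|g_1g_2\|_{H^m}\le C\big(\|g_1\|_\infty\|g_2\|_{H^m}+\|g_1\|_{H^m}\|g_2\|_\infty\big),\\
\|g(Y)\|_{H^m}\le C(\|Y\|_{H^m})\|g\|_{C^m_b}.
\end{gather*}
They show that the $l$-th derivative of $Y\mapsto\chi e^{ik\cdot X}$ is bounded by $C(1+|k|)^{m+l}$ on bounded sets. The same holds without $\chi$ when $k$ is a frequency of $\T$.

The claim for $F_\psi$ follows by expanding $\psi$ in a Fourier series, with $s$ large enough to sum these bounds. The Fourier transform of $\Xi(z)$ is $\langle\chi e^{-ik\cdot X},\rho\rangle$. Since $(1+|k|)^{m+2-J}$ is square integrable, the claim for $\Xi$ follows by dominated convergence.
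\end{proof}

For a probability measure $\rho$ on $B_R$, let $z^\rho_t=(X^\rho_t-\mathrm{id},\rho)$ solve $\dot z=F_{\bar h^\circ}(z)$ with $z_0=(0,\rho)$. The map $X^\rho_t$ is the flow of the vector field $x\mapsto\int\bar h^\circ(x,X^\rho_t(u))\rho(du)$, whose derivatives of every order are bounded uniformly in $t$ and $\rho$. Hence $X_t^\rho$ is a diffeomorphism, and the derivatives of every positive order of $X_t^\rho$ and of its inverse are bounded uniformly in $t\le T$ and $\rho$. In particular, $z^\rho$ exists on $[0,T]$ and stays in a ball of $\cH_m$ independent of $\rho$, for every $m$. On $B_R$ the flow $X^\rho$ agrees with the one in Assumption~\ref{ass}(ii). We put $\mu^0_t=\Xi(z_t^{\mu_0})$.

Now fix $m=\lfloor d/2\rfloor+1$, and write $\cH=\cH_m$ and $\cK=H^{s(m,d)}(\T\times\T;\R^d)$. Let $\lambda$ be a smooth radial function on $\cH$ with bounded support, equal to one within distance $2$ of all the points $z^\rho_t$. Put $F(z,\theta)=\lambda(z)F_{h^\circ(\theta)}(z)$, $\bar F=\int F\,d\m$ and $\tilde F=F-\bar F$. These maps and their first two derivatives are bounded, uniformly in $\theta$.

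We define two processes in $\cH$, both started from $(0,\nu_0)$. The first is constant on the intervals $[k\alpha,(k+1)\alpha)$, and
\begin{align*}
Z^\sgd_{(k+1)\alpha}&=Z^\sgd_{k\alpha}+\sigma\sum_{l=kP+1}^{(k+1)P}F(Z^\sgd_{k\alpha},\theta_l),\\
dZ^\sde_t&=\bar F(Z^\sde_t)\,dt+\sqrt\sigma\int_\Theta\tilde F(Z^\sde_t,\theta)\,W(d\theta,dt).
\end{align*}

\subsection{Linearization}

Fix $\rho$ and write $z=z^\rho$. Let $U(t,s)$ be the propagator of $\dot y=D\bar F(z_t)y$, and define $\cT_t:\cK\to\cH$ by $\cT_t\psi=F_\psi(z_t)$. By Lemma~\ref{lem:smooth}, both are continuously differentiable in time in operator norm, with bounds independent of $\rho$. The two noises are the $\cK$-valued processes
\[
\Gamma^\sgd_t=\sigma\sum_{l\le P\lfloor t/\alpha\rfloor}\tilde h^\circ(\theta_l),\qquad
\Gamma^\sde_t=\sqrt\sigma\int_0^t\!\!\int_\Theta\tilde h^\circ(\theta)\,W(d\theta,ds).
\]
For either of them, integration by parts gives
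\begin{equation}\label{eq:L}
\cL_t\Gamma:=\int_{(0,t]}U(t,s)\cT_s\,d\Gamma_s=\cT_t\Gamma_t-\int_0^t\partial_s\big(U(t,s)\cT_s\big)\Gamma_s\,ds .
\end{equation}
The last expression is a linear map of the path $\Gamma$, bounded in the uniform norm.

\begin{proposition}\label{pro:lin}
Let the initial points be deterministic and put $y_0=(0,\nu_0-\rho)$. Let $(Z,\Gamma)$ be either $(Z^\sgd,\Gamma^\sgd)$ or $(Z^\sde,\Gamma^\sde)$. For every $p\ge2$,
\begin{gather}
\Big\|\sup_{t\le T}|Z_t-z_t|\Big\|_p\le C(|y_0|+\sqrt\alpha),\label{eq:lln}\\
\Big\|\sup_{t\le T}\big|Z_t-z_t-U(t,0)y_0-\cL_t\Gamma\big|\Big\|_p\le C(|y_0|^2+\alpha).\label{eq:lin}
\end{gather}
\end{proposition}

\begin{proof}
In both cases $e_t=Z_t-z_t$ satisfies
\[
e_t=y_0+\int_0^t\big(\bar F(Z_s)-\bar F(z_s)\big)ds+N_t+O(\alpha).
\]
Here $O(\alpha)$ is a deterministic bound, and $N$ is the martingale formed by the terms containing $\tilde F$. For SGD it has at most $T/\sigma$ increments, each bounded by $C\sigma$. The Burkholder--Davis--Gundy inequality in $\cH$ gives $\|\sup_t|N_t|\|_p\le C\sqrt\sigma$ in both cases. Gronwall's lemma yields \eqref{eq:lln}.

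Replacing $Z$ by $z$ in the argument of $\tilde F$ changes $N$ by a martingale. Its supremum has $L^p$ norm at most $C\sqrt\sigma\|\sup_t|e_t|\|_p$. For the SDE, the result of this replacement is $\int_{(0,t]}\cT_s\,d\Gamma_s$. For SGD it differs from this integral by $O(\alpha)$, since $\|\cT_{(k+1)\alpha}-\cT_{k\alpha}\|\le C\alpha$. Taylor's formula for $\bar F$ and \eqref{eq:lln} with exponent $2p$ now give
\[
e_t=y_0+\int_0^tD\bar F(z_s)e_s\,ds+\int_{(0,t]}\cT_s\,d\Gamma_s+E_t,\qquad\Big\|\sup_t|E_t|\Big\|_p\le C(|y_0|^2+\alpha).
\]
The process $U(t,0)y_0+\cL_t\Gamma$ solves the same equation with $E=0$. Gronwall's lemma gives \eqref{eq:lin}.
\end{proof}

We can now remove the cutoffs. Choose $c_0\in(0,1)$ such that $\|Y\|_{H^m}\le c_0$ implies $\|Y\|_\infty<1$. Call the event
\[
\sup_{t\le T}|Z_t-z_t^{\nu_0}|<c_0
\]
the \emph{good event} of $Z$. On it, no cutoff affects the points $u_i+Y_t(u_i)$, where $Y$ is the first component of $Z$. By induction for SGD, and by local uniqueness for \eqref{eq:sde}, we have on the respective good events
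\begin{equation}\label{eq:good}
x_i(\lfloor t/\alpha\rfloor)=u_i+Y^\sgd_t(u_i),\qquad X_i(t)=u_i+Y^\sde_t(u_i),\qquad t\le T,
\end{equation}
and all these points lie in $B_{R'+1}$. By \eqref{eq:lln} with $\rho=\nu_0$, each good event fails with probability at most $C_q\alpha^q$, for every $q$.

\subsection{Coupling of the noises}

\begin{proposition}\label{pro:noise}
\leavevmode
\begin{enumerate}[(i)]
\item There is a coupling of $(\theta_l)$ and $W$ such that, for all $p<\infty$,
\[
\Big\|\sup_{t\le T}|\Gamma^\sgd_t-\Gamma^\sde_t|\Big\|_p\le Cr(\alpha,P).
\]
\item For every $\rho$ and $t\le T$ there is a coupling of $(\theta_l)$ and $W$ such that, for all $p<\infty$,
\[
\|\cL_t\Gamma^\sgd-\cL_t\Gamma^\sde\|_p\le C\alpha .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
On a torus of dimension $n_1$, order the real trigonometric orthonormal basis of $H^s$ by frequency. The $j$-th frequency is of order $j^{1/n_1}$, for scalar as well as vector-valued functions. In this basis, a bounded subset of $H^{s+2n_1}$ is therefore contained in $CQ$ with $\kappa=2$. Put
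\[
\gamma_l=\sigma^{-1}\big(\Gamma^\sde_{l\sigma}-\Gamma^\sde_{(l-1)\sigma}\big).
\]
These are i.i.d.\ centered Gaussian vectors with the covariance of $\tilde h^\circ(\theta_1)$.

(i) The kernels $\tilde h^\circ(\theta)$ are bounded in every Sobolev space. We apply Theorem~\ref{thm:kmt}(ii) in $\cK$ with $n=P\lceil T/\alpha\rceil$. This gives
\[
\Big\|\max_{k\le T/\alpha}|\Gamma^\sgd_{k\alpha}-\Gamma^\sde_{k\alpha}|\Big\|_p\le C\sigma\log(2n)\le Cr(\alpha,P),
\]
because $\sigma\log P\le\alpha$. The oscillation of $\Gamma^\sde$ on an interval of length $\alpha$ has Gaussian tails at scale $\sqrt{\sigma\alpha}$. The largest oscillation over the grid intervals thus has $L^p$ norm at most $C\sqrt{\sigma\alpha\log(1/\alpha)}\le Cr(\alpha,P)$.

(ii) Put $s_l=\alpha\lceil l/P\rceil$ and $\mathcal R_l=U(t,s_l)\cT_{s_l}$. With sums over $l\le P\lfloor t/\alpha\rfloor$, we have
\[
\cL_t\Gamma^\sgd=\sigma\sum_l\mathcal R_l\tilde h^\circ(\theta_l),\qquad
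\Big\|\cL_t\Gamma^\sde-\sigma\sum_l\mathcal R_l\gamma_l\Big\|_p\le C(\alpha\sqrt\sigma+\sqrt{\sigma\alpha})\le C\alpha .
\]
The vectors $\mathcal R_l\tilde h^\circ(\theta_l)$ are independent and centered, and their second components vanish. Along $z$ we have $D\bar F=DF_{\bar h^\circ}$. Lemma~\ref{lem:smooth} with $m+2d$ in place of $m$ therefore shows that their first components are uniformly bounded in $H^{m+2d}(\T;\R^d)$. Theorem~\ref{thm:kmt}(i) couples the two sums with error $C\sigma\le C\alpha$.
\end{proof}

\section{Limit theorems for stochastic gradient descent}\label{sec:limit}

Throughout this section Assumption~\ref{ass} is in force, $\alpha\in(0,\frac12]$, $P,M\in\N$ and $p\in[1,\infty)$. By Remark~\ref{rem:net}, this covers the networks of \cite[Theorem~4.1]{GGK}.

\subsection{Approximation by the stochastic mean-field equation}

\begin{theorem}\label{thm:upper}
There is a coupling of $(\theta_l)$ and $W$ such that, for all $M$ and all $u_1,\dots,u_M\in B_R$,
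\begin{equation}\label{eq:particles}
\Big\|1\wedge\sup_{t\le T}\max_{i\le M}|x_i(\lfloor t/\alpha\rfloor)-X_i(t)|\Big\|_p\le Cr(\alpha,P).
\end{equation}
Let $J>\frac d2+1$. If the initial points have any joint law on $(B_R)^M$ and are independent of the noise, then
\[
\tilde\W_p(\nu,\mu^\sigma)\le Cr(\alpha,P),\qquad\sup_{t\le T}\W_p(\nu_t,\mu^\sigma_t)\le C\alpha .
\]
\end{theorem}

\begin{proof}
Take $\rho=\nu_0$ in Proposition~\ref{pro:lin}, so that $y_0=0$. Each of the two estimates \eqref{eq:lin} involves only one of the noises, so both hold under any coupling. Thus
\[
\Big\|\sup_{t\le T}\big|Z^\sgd_t-Z^\sde_t-(\cL_t\Gamma^\sgd-\cL_t\Gamma^\sde)\big|\Big\|_p\le C\alpha .
\]
Use the coupling of Proposition~\ref{pro:noise}(i), which does not depend on the initial points. By \eqref{eq:L}, we get $\|\sup_t|Z^\sgd_t-Z^\sde_t|\|_p\le Cr(\alpha,P)$. Now \eqref{eq:particles} follows from \eqref{eq:good}, the embedding $H^m\subset L^\infty$ and the probability bound for the good events.

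Since $H^J(\R^d)\subset C^1_b(\R^d)$, we have $\|\delta_x-\delta_y\|_{-J}\le C(1\wedge|x-y|)$. This gives the bound on $\tilde\W_p$. For fixed $t$ and deterministic initial points, the same argument with Proposition~\ref{pro:noise}(ii) gives $\W_p(\nu_t,\mu^\sigma_t)\le C\alpha$. The joint convexity of $\W_p^p$ in the two laws extends this to random initial points.
\end{proof}

\subsection{Optimality of the rates}

From now on the $u_i$ are i.i.d.\ with law $\mu_0$ on $B_R$, independent of the noise. Point masses are bounded in $H^{-m}(\T)$, so
\begin{equation}\label{eq:init}
\big\|\|\nu_0-\mu_0\|_{H^{-m}(\T)}\big\|_p\le CM^{-1/2}.
\end{equation}
For $\varphi\in C_c^\infty(\R^d)$ put
\[
v_\varphi(\mu)=\int_\Theta\langle\nabla\varphi\cdot G(\cdot,\mu,\theta),\mu\rangle^2\,\m(d\theta),\qquad b_\varphi(\mu)=\langle\nabla\varphi\cdot V(\cdot,\mu),\mu\rangle .
\]
We consider two conditions.
\begin{itemize}
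\item[(N)] $v_\varphi(\mu^0_{t_0})>0$ for some $\varphi$ and some $t_0\in[0,T)$.
\item[(D)] $b_\varphi(\mu_0)\ne0$ for some $\varphi$.
\end{itemize}
Condition (N) says that the noise does not vanish identically along $\mu^0$. Condition (D) says that $\mu_0$ is not stationary. For example, both hold for \eqref{eq:net} if $\mu_0=\delta_0$, $\phi(0)\neq0$, and $f$ has nonzero mean and nonzero variance.

\begin{theorem}\label{thm:lower}
Let $J>d/2$. There are $\alpha_0,M_0,c,C>0$, depending also on $\mu_0$, such that the following holds for all $\alpha\le\alpha_0$, $M\ge M_0$ and $P\in\N$.
\begin{enumerate}[(i)]
\item Under (N), $\tilde\W_1(\nu,\mu^\sigma)\ge c\,\sigma\log(1/\alpha)-C\alpha$.
\item Under (D), $\sup_{t\le T}\W_1(\nu_t,\mu^\sigma_t)\ge c\alpha$.
\item Under (N) and (D), $\tilde\W_1(\nu,\mu^\sigma)\ge c\,r(\alpha,P)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:lln} and \eqref{eq:init}, $Z^\sde\to z^{\mu_0}$ uniformly on $[0,T]$ in probability as $\alpha\to0$ and $M\to\infty$, uniformly in $P$. On the good event, $v_\varphi(\mu^\sigma_t)$ and $b_\varphi(\mu^\sigma_t)$ are locally Lipschitz functions of $Z^\sde_t$. They therefore converge in the same sense to $v_\varphi(\mu^0_t)$ and $b_\varphi(\mu^0_t)$, which are continuous in $t$.

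(i) Take $\varphi$ and $t_0$ from (N). Let $\tau=\epsilon\sigma\log(1/\alpha)$, with $\epsilon\in(0,1)$ to be chosen. For a path $\omega$ set
\[
\Psi(\omega)=\sup\big\{|\langle\varphi,\omega_t-\omega_s\rangle|:\ s,t\in[0,T],\ |t-s|\le\tau\big\}.
\]
This functional is Lipschitz in the uniform norm, with constant $2\|\varphi\|_J$. On the good event, an SGD step moves each neuron by at most $C\alpha$. Also $\Psi(\nu)\le2\|\varphi\|_\infty$ always. Hence
\begin{equation}\label{eq:psi}
\e\Psi(\nu)\le C(\tau+\alpha).
\end{equation}

By It\^o's formula and the Dambis--Dubins--Schwarz theorem, for $t\ge t_0$,
\[
\langle\varphi,\mu^\sigma_t-\mu^\sigma_{t_0}\rangle=\int_{t_0}^t\hat b_s\,ds+\beta\Big(\sigma\int_{t_0}^tv_\varphi(\mu^\sigma_s)\,ds\Big).
\]
Here $\beta$ is a standard Brownian motion, and $|\hat b_s|\le C$ on the good event. There are $v_0>0$ and $\ell\in(0,T-t_0]$ such that, with probability at least $3/4$, the good event occurs and $v_\varphi(\mu^\sigma_s)\ge v_0$ on $[t_0,t_0+\ell]$.

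On this event the clock of $\beta$ runs through each interval
\[
[(j-1)\sigma v_0\tau,\ j\sigma v_0\tau],\qquad1\le j\le\ell/\tau,
\]
within time $\tau$. The increments of $\beta$ over these intervals are independent with law $\cN(0,\sigma v_0\tau)$. For small $\alpha$ there are at least $\alpha^{-1/2}$ of them. So, with probability at least $3/4$, one of them exceeds $\frac12\sqrt{\sigma v_0\tau\log(1/\alpha)}$. Thus, with probability at least $1/2$,
\[
\Psi(\mu^\sigma)\ge\big(\tfrac12\sqrt{v_0\epsilon}-C\epsilon\big)\sigma\log(1/\alpha).
\]
Since $\Psi\ge0$, comparison with \eqref{eq:psi} gives
\[
2\|\varphi\|_J\,\tilde\W_1(\nu,\mu^\sigma)\ge\e\Psi(\mu^\sigma)-\e\Psi(\nu)\ge\big(\tfrac14\sqrt{v_0\epsilon}-C\epsilon\big)\sigma\log(1/\alpha)-C\alpha,
\]
with $C$ independent of $\epsilon$. It remains to fix $\epsilon$ small.

(ii) Take $\varphi$ from (D) and $t=\alpha/2$, so that $\nu_t=\nu_0=\mu^\sigma_0$. Apply It\^o's formula up to the first time at which $|Z^\sde-z^{\nu_0}|$ reaches $c_0$. This time precedes $t$ with probability $O(\alpha^2)$, and before it all coefficients are bounded. Hence
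\[
\e\langle\varphi,\mu^\sigma_t\rangle-\e\langle\varphi,\nu_t\rangle=\frac\alpha2\big(b_\varphi(\mu_0)+o(1)\big)
\]
as $\alpha\to0$ and $M\to\infty$, which proves (ii).

(iii) The distance $\tilde\W_1$ dominates the distances between marginals. Take a convex combination of (i) and (ii) that removes the term $-C\alpha$.
\end{proof}

\begin{remark}
For fixed $P$, condition (N) alone gives the lower bound $c\,\alpha\log(1/\alpha)$. This rules out the rate $O(M^{-1})$ on path space discussed in \cite[Remark~4.2]{GGK}, for every $J>d/2$.

The proof of (ii) uses a time between two steps, but the order $\alpha$ cannot be improved at grid times either. For $\phi\equiv1$, $f\equiv1$ and $\mu_0=\delta_0$, the outer weights at time $k\alpha$ are $1-(1-\alpha)^k$ for SGD and $1-e^{-k\alpha}$ for \eqref{eq:sde}. These differ by an amount of order $\alpha$ when $k\alpha$ is of order one.
\end{remark}

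\subsection{Central limit theorem}

Let $\zeta$ be the centered Gaussian vector in $H^{-m}(\T)$ with the covariance of $\delta_{u_1}$, independent of $W$. It is supported in $B_R$, and we also regard it as a distribution on $\R^d$. For a compactly supported distribution $\eta$, write $V(x,\eta)=\langle\bar h(x,\cdot),\eta\rangle$. The linear fluctuation equation of \cite{SS,GGK} is
\begin{equation}\label{eq:linspde}
\begin{split}
d\eta_t={}&-\nabla\cdot\big(V(\cdot,\mu^0_t)\eta_t+V(\cdot,\eta_t)\mu^0_t\big)dt\\
&-\sqrt\sigma\int_\Theta\nabla\cdot\big(G(\cdot,\mu^0_t,\theta)\mu^0_t\big)W(d\theta,dt),\qquad\eta_0=M^{-1/2}\zeta .
\end{split}
\end{equation}

\begin{theorem}\label{thm:clt}
Let $J\ge\frac{3d}2+3$ be an integer. There are independent continuous centered Gaussian processes $\eta^{\mathrm{in}},\eta^{\mathrm{dyn}}$ in $H^{-J}(\R^d)$, not depending on $\alpha,P,M$, such that $\eta=M^{-1/2}\eta^{\mathrm{in}}+\sqrt\sigma\,\eta^{\mathrm{dyn}}$ solves \eqref{eq:linspde} and
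\begin{gather*}
\tilde\W_p(\nu,\mu^0+\eta)\le C\big(r(\alpha,P)+M^{-1}\big),\\
\sup_{t\le T}\W_p(\nu_t,\mu^0_t+\eta_t)+\tilde\W_p(\mu^\sigma,\mu^0+\eta)\le C\big(\alpha+M^{-1}\big).
\end{gather*}
In particular, for $\alpha=1/M$, $P=1$ and $\xi=\eta^{\mathrm{in}}+\eta^{\mathrm{dyn}}$, the field $\xi^M=\sqrt M(\nu-\mu^0)$ satisfies
\[
\tilde\W_p(\xi^M,\xi)\le C\frac{\log M}{\sqrt M},\qquad\sup_{t\le T}\W_p(\xi^M_t,\xi_t)\le\frac C{\sqrt M}.
\]
Under (N) one also has $\tilde\W_1(\xi^M,\xi)\ge cM^{-1/2}\log M$ for large $M$.
\end{theorem}

\begin{proof}
Take $\rho=\mu_0$ and $z=z^{\mu_0}$. Since $J>d+3\ge m+2+\frac d2$, Lemma~\ref{lem:smooth} applies to $\Xi$. Define
\[
\mathcal I_t\varrho=D\Xi(z_t)U(t,0)(0,\varrho),\qquad\eta^{\mathrm{in}}_t=\mathcal I_t\zeta,\qquad\eta^{\mathrm{dyn}}_t=\sigma^{-1/2}D\Xi(z_t)\cL_t\Gamma^\sde .
\]

\emph{The limit equation.} We have $\eta_t=D\Xi(z_t)y_t$, where
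\[
dy_t=D\bar F(z_t)y_t\,dt+\cT_t\,d\Gamma^\sde_t,\qquad y_0=(0,M^{-1/2}\zeta).
\]
Both $z_t$ and $y_t$ belong to the closed subspace of those $z'\in\cH$ whose second component is supported in $B_R$. On this subspace,
\[
\langle\varphi,D\Xi(z')F_\psi(z')\rangle=\big\langle\nabla\varphi(x)\cdot\psi(x,x'),\ \Xi(z')(dx)\,\Xi(z')(dx')\big\rangle .
\]
By the product rule, the drift of $\eta_t$ is the derivative of $z'\mapsto D\Xi(z')F_{\bar h^\circ}(z')$ at $z_t$ in the direction $y_t$. Differentiating the identity with $\psi=\bar h^\circ$ gives the drift in \eqref{eq:linspde}. The identity with $\psi=\tilde h^\circ(\theta)$ gives the noise. The cutoff in $h^\circ$ plays no role, because $\mu_t^0$ and $\eta_t$ are supported in $B_{R'}$.

\emph{Expansion.} The map $\lambda\Xi$ is bounded with two bounded derivatives. On the good event, $\nu_t=(\lambda\Xi)(Z^\sgd_t)$, and off it both sides are bounded in $H^{-J}$. Apply Proposition~\ref{pro:lin} conditionally on the initial points. With Taylor's formula and \eqref{eq:init}, this gives
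\begin{equation}\label{eq:exp}
\Big\|\sup_{t\le T}\big\|\nu_t-\mu^0_t-\mathcal I_t(\nu_0-\mu_0)-D\Xi(z_t)\cL_t\Gamma^\sgd\big\|_{-J}\Big\|_p\le C(\alpha+M^{-1}).
\end{equation}
The same estimate holds with $\mu^\sigma$ and $\Gamma^\sde$ in place of $\nu$ and $\Gamma^\sgd$.

\emph{The initial fluctuations.} For $\varrho\in H^{-m}(\T)$ write $U(t,0)(0,\varrho)=(Y_t,\varrho)$. Then
\[
\langle\varphi,\mathcal I_t\varrho\rangle=\langle\chi\cdot(\varphi\circ X^{\mu_0}_t),\varrho\rangle+\langle(\nabla\varphi\circ X^{\mu_0}_t)\cdot Y_t,\mu_0\rangle .
\]
The bounds on the diffeomorphism $X^{\mu_0}_t$ give $\|\chi\cdot(\varphi\circ X^{\mu_0}_t)\|_{H^J(\T)}\le C\|\varphi\|_J$. Solving the linearized equation in $\cH_J$, which Lemma~\ref{lem:smooth} permits, gives $\|Y_t\|_\infty\le C\|\varrho\|_{H^{-J}(\T)}$. Hence
\[
\sup_{t\le T}\|\mathcal I_t\varrho\|_{-J}\le C\|\varrho\|_{H^{-J}(\T)} .
\]
In the trigonometric orthonormal basis of $H^{-J}(\T)$, the $j$-th coordinate of $\delta_{u_i}-\mu_0$ is bounded by $Cj^{-J/d}$. As $J/d>3/2$, Theorem~\ref{thm:kmt}(i) couples the initial points with $\zeta$ so that
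\[
\Big\|\sup_{t\le T}\big\|\mathcal I_t(\nu_0-\mu_0)-M^{-1/2}\eta^{\mathrm{in}}_t\big\|_{-J}\Big\|_p\le CM^{-1}.
\]

\emph{Conclusion.} Independently of this coupling, couple $(\theta_l)$ and $W$ by part (i) or part (ii) of Proposition~\ref{pro:noise}. Then \eqref{eq:exp} yields the two bounds for $\nu$. For $\mu^\sigma$, use the same $W$ as for $\eta$. The upper bounds for $\xi^M$ follow by scaling. Finally, under (N), for $\alpha=1/M$ and $P=1$, Theorem~\ref{thm:lower}(i) gives
\[
\tilde\W_1(\nu,\mu^0+\eta)\ge\tilde\W_1(\nu,\mu^\sigma)-\tilde\W_1(\mu^\sigma,\mu^0+\eta)\ge\frac{c\log M-C}M .
\]
Multiplying by $\sqrt M$ completes the proof.
\end{proof}

\end{document}
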